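\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of a Splitting Theorem for Toric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be obtained by gluing a bipartite graph $G_1$ to a graph $G_2$
along a path whose inner vertices have degree two. Favacchio, Hofscheier,
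Keiper, and Van Tuyl proved that the toric ideals of these graphs satisfy
$I_G=(I_{G_1}+I_{G_2}):f^\infty$, where $f$ is the product of the
even-numbered edges of the path. We give a short proof, directly from the
definition of $I_G$, that needs no walks, no induction, and no division
into cases. The method also yields Keiper's refinement, in which $f^2$
replaces $f^\infty$, and the splitting criterion of Favacchio et al.\ for
the toric ideal of an integer matrix.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Toric ideals record the relations among a finite set of monomials, and
they link commutative algebra to geometry, combinatorics, and statistics;
see \cite{St,V} for introductions. When the monomials are the edges of a
finite simple graph $G$, one obtains the \emph{toric ideal $I_G$ of $G$}.
Favacchio, Hofscheier, Keiper, and Van Tuyl \cite{FHKVT} asked when a
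toric ideal \emph{splits}, that is, when it is the sum of two smaller toric
ideals. Their main theorem \cite[Theorem 4.5]{FHKVT} concerns a graph $G$
glued from a bipartite graph $G_1$ and an arbitrary graph $G_2$ along a
path $h_1,\ldots,h_l$ whose inner vertices have degree two. It states that
\[
  I_G=(I_{G_1}+I_{G_2}):f^\infty, \qquad\text{where } f=h_2h_4\cdots .
\]
For $l=1$ this is a splitting $I_G=I_{G_1}+I_{G_2}$, which they use to
compute graded Betti numbers.

Several authors have continued this work. Keiper \cite{K} replaces
$f^\infty$ by $f^2$, as announced in \cite[Remark 4.6]{FHKVT}; Gimenez and
Srinivasan \cite{GS} recover the case $l=1$ by gluing homogeneous
semigroups, and prove a converse; and Katsabekis and Thoma \cite{KT1,KT2}
give criteria for a splitting to exist. Earlier, de Alba Casillas and
Morales \cite{AM} studied sums of homogeneous toric ideals with one
variable in common, and \cite{Su,EKS} developed toric fiber products as a
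general tool for gluing. For paths of arbitrary length, the only
treatments known to us are \cite{FHKVT} and \cite{K}.

Our proof is modelled on the smallest example that needs the saturation
\cite[Example 4.10]{FHKVT}, namely two four-cycles glued along a path of
length two (see Figure \ref{fig:example}).
\begin{figure}[!ht]
  \centering
  \begin{tikzpicture}[scale=0.7]
    \coordinate (x0) at (0,0);
    \coordinate (x1) at (3,0);
    \coordinate (x2) at (6,0);
    \coordinate (y) at (3,2);
    \coordinate (z) at (3,-2);
    \draw[very thick] (x0)--(x1) node[pos=.65,above]{$h_1$};
    \draw[very thick] (x1)--(x2) node[pos=.35,above]{$h_2$};
    \draw (x0)--(y) node[midway,above left]{$a$};
    \draw (y)--(x2) node[midway,above right]{$a'$};
    \draw (x0)--(z) node[midway,below left]{$b'$};
    \draw (z)--(x2) node[midway,below right]{$b$};
    \foreach \p in {x0,x1,x2,y,z}
      {\filldraw[fill=white] (\p) circle (.09);}
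  \end{tikzpicture}
  \caption{Two four-cycles that share the path $h_1,h_2$.}
  \label{fig:example}
\end{figure}
The binomial of the outer cycle is related to those of the two given
cycles by
\[
  h_2(ab-a'b')=b(h_2a-h_1a')+a'(h_1b-h_2b').
\]
An identity of this shape is the inductive step in \cite{FHKVT}. That
proof starts from the theorem that $I_G$ is generated by the binomials of
primitive closed even walks. It determines how such a walk can pass
through $G_1$, and then removes the passages one at a time, with three
cases depending on the parity and the orientation of the path.

We show that the walks can be dispensed with. Write any binomial of $I_G$
as $ab-a'b'$, where $b$ and $b'$ collect the edges of $G_2$, and put
$g=h_1h_3\cdots$. As a Laurent monomial in the vertices, $a/a'$ involves
only the two ends of the path, and the bipartition forces it to be a power
$(g/f)^k$. The identity above, with $f^k$ and $g^k$ in place of $h_2$ and
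$h_1$, then proves the theorem in one step (Theorem \ref{thm:main}). The
only input is Lemma \ref{lem:binomials}, which says that the kernel of a
monomial map is spanned by binomials.

The idea of factoring a binomial over two sets of variables, and locating
the discrepancy in a lattice of rank one, comes from the gluing of
semigroups due to Delorme \cite{D} and Rosales \cite{R}. Related identities
for one shared variable appear in \cite{AM}. Our contribution is to apply
this idea to a shared path, where it replaces the combinatorial part of
the proof.

The paper is arranged as follows. Section \ref{sec:background} fixes
notation. Section \ref{sec:matrices} uses the same factorization to prove
the other principal result of \cite{FHKVT}, the criterion for matrices.
Section \ref{sec:graphs}, which is independent of Section
\ref{sec:matrices}, proves the main theorem, derives the exponent two, and
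shows that this exponent is optimal. Section \ref{sec:future} poses two
questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and Background}\label{sec:background}

Throughout, $\K$ is an arbitrary field. For an ideal $J$ and an element
$f$ of a ring, $J:f^\infty$ is the union of the ideals
$J:f^k=\{F \mid f^kF\in J\}$ over all $k\geq 0$.

\subsection{Toric ideals}
An integer matrix $A$ with columns $\alpha_1,\ldots,\alpha_s\in\Z^n$
defines a map of $\K$-algebras
\[
  \varphi\colon \K[x_1,\ldots,x_s]\to\K[t_1^{\pm1},\ldots,t_n^{\pm1}],
  \qquad x_i\mapsto t^{\alpha_i}.
\]
Its kernel is the \emph{toric ideal} $I_A$. By a \emph{binomial of $I_A$}
we mean a difference $m-m'$ of monomials with $\varphi(m)=\varphi(m')$.
Equivalently, $m/m'=x^\gamma$ for some $\gamma\in\ker(A)\subseteq\Z^s$.
We write $\gamma=\gamma_+-\gamma_-$, where $\gamma_+$ and $\gamma_-$ are
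non-negative and have disjoint supports.

\begin{lemma}[{\cite[Lemma 4.1]{St}}]\label{lem:binomials}
The binomials of $I_A$ span $I_A$ over $\K$.
\end{lemma}

\begin{proof}
Group the monomials of $F\in I_A$ according to their images under
$\varphi$. Distinct Laurent monomials are linearly independent, so the
coefficients in each group add up to zero. Each group is therefore a
linear combination of binomials of $I_A$.
\end{proof}

\subsection{Toric ideals of graphs}
Graphs are finite and simple, and we treat their vertices and edges as
variables. The toric ideal $I_G$ is the kernel of
\[
  \varphi\colon\K[E(G)]\to\K[V(G)],\qquad \{x,y\}\mapsto xy.
\]
Thus $I_G=I_A$ for the incidence matrix $A$ of $G$. The map attached to a
subgraph $G'$ is a restriction of $\varphi$. We also write $I_{G'}$ for
the extension of its kernel to $\K[E(G)]$, so that $I_{G'}\subseteq I_G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

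\section{Splitting the toric ideal of a matrix}\label{sec:matrices}

We begin with the criterion \cite[Lemma 3.4]{FHKVT}. It is stated there
for blocks $A_i$ that occupy disjoint sets of rows, a restriction that the
proof below does not need.

\begin{lemma}\label{lem:matrix}
Let $A$ be an integer matrix with $s$ columns, and let $U_1,\ldots,U_r$ be
disjoint subsets of $\{1,\ldots,s\}$. Let $A_i$ consist of the columns
indexed by $U_i$, and view $\ker(A_i)$ inside $\Z^s$. Suppose that
$\ker(A)=\ker(A_1)+\cdots+\ker(A_r)+\Z\tau$, and that no $U_i$ meets both
$\supp(\tau_+)$ and $\supp(\tau_-)$. Then
\[
  I_A=I_{A_1}+\cdots+I_{A_r}+\langle x^{\tau_+}-x^{\tau_-}\rangle .
\]
\end{lemma}

\begin{proof}
Put $J=I_{A_1}+\cdots+I_{A_r}$, $g=x^{\tau_+}$, and $f=x^{\tau_-}$. The
hypothesis on $\ker(A)$ gives $J+\langle g-f\rangle\subseteq I_A$. Let $X$
be the union of $\supp(\tau_+)$ and the sets $U_i$ that meet it, and let
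$Y$ be its complement. Then $\supp(\tau_-)\subseteq Y$, and each $U_i$
lies in $X$ or in $Y$.

Write a binomial of $I_A$ as $ab-a'b'$, where $a,a'$ are monomials in the
variables indexed by $X$, and $b,b'$ in those indexed by $Y$. We have
$ab/(a'b')=x^{\beta_1+\cdots+\beta_r+k\tau}$ with $\beta_i\in\ker(A_i)$.
After exchanging the two terms if necessary, $k\geq0$. Separating the
variables gives
\[
  \frac{a}{g^ka'}=\prod_{U_i\subseteq X}x^{\beta_i}
  \qquad\text{and}\qquad
  \frac{f^kb}{b'}=\prod_{U_i\subseteq Y}x^{\beta_i}.
\]
In each fraction, the numerator can be turned into the denominator by
replacing its factor in the variables of $U_i$, one $i$ at a time. Each
replacement is a congruence modulo $I_{A_i}$. So $a-g^ka'$ and $f^kb-b'$
belong to $J$, and
\[
  ab-a'b'=b(a-g^ka')+a'b(g^k-f^k)+a'(f^kb-b')\in J+\langle g-f\rangle .
\]
Now apply Lemma \ref{lem:binomials}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

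\section{Splitting the toric ideal of a graph along a path}
\label{sec:graphs}

\begin{definition}
Subgraphs $G_1$ and $G_2$ of $G$ form a \emph{splitting of $G$ along $H$}
if $G_1\cup G_2=G$ and $G_1\cap G_2=H$, both for vertices and for edges.
\end{definition}

This includes the splittings of \cite[Construction 4.2]{FHKVT}, where the
subgraphs are also required to be induced. The next result is
\cite[Theorem 4.5]{FHKVT} with a slightly weaker hypothesis: the degree
condition is imposed in $G_1$ rather than in $G$.

\begin{theorem}\label{thm:main}
Let $H$ be a path with vertices $x_0,\ldots,x_l$ and edges
$h_i=\{x_{i-1},x_i\}$, where $l\geq1$, and let $G_1$ and $G_2$ form a
splitting of $G$ along $H$. Suppose that $G_1$ is bipartite and that
$x_1,\ldots,x_{l-1}$ have degree two in $G_1$. Then
\[
  I_G=(I_{G_1}+I_{G_2}):f^\infty,
  \qquad\text{where } f=\prod_{i\ \mathrm{even}}h_i .
\]
\end{theorem}

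\begin{proof}
The right side lies in $I_G$, because $I_{G_1}+I_{G_2}\subseteq\ker\varphi$
and $\varphi(f)$ is a non-zero element of a domain.

For the other inclusion, Lemma \ref{lem:binomials} lets us consider a
single binomial of $I_G$. Write it as $ab-a'b'$, where $a,a'$ are
monomials in $E(G_1)\setminus E(H)$ and $b,b'$ are monomials in $E(G_2)$.
Set
\[
  \mu=\frac{\varphi(a)}{\varphi(a')}=\frac{\varphi(b')}{\varphi(b)}.
\]
The first fraction involves only vertices of $G_1$ other than
$x_1,\ldots,x_{l-1}$, and the second only vertices of $G_2$. Hence
$\mu=x_0^kx_l^j$ for some integers $k$ and $j$. After exchanging the two
terms of the binomial if necessary, $k\geq0$.

Let $g=\prod_{i\ \mathrm{odd}}h_i$. The quotient
$\nu=\varphi(g)/\varphi(f)$ telescopes to $x_0x_l^{\pm1}$, so $\mu/\nu^k$
is a power of $x_l$. Grade the Laurent monomials in $V(G_1)$ by giving
weight $1$ to one side of the bipartition and weight $-1$ to the other.
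Then $\varphi(e)$ has weight zero for every edge $e$ of $G_1$, and hence
so does $\mu/\nu^k$. The only power of $x_l$ of weight zero is $1$, so
$\mu=\nu^k$.

By the two expressions for $\mu$, this says that $f^ka-g^ka'\in I_{G_1}$
and $g^kb-f^kb'\in I_{G_2}$. Therefore
\begin{equation}\label{eq:key}
  f^k(ab-a'b')=b\,(f^ka-g^ka')+a'\,(g^kb-f^kb')\in I_{G_1}+I_{G_2},
\end{equation}
as required.
\end{proof}

\begin{remark}
The path may be numbered from either end. If one allows $l=0$, so that $H$
is a vertex, then $\mu$ is a power of $x_0$ of weight zero. So $\mu=1$,
and \eqref{eq:key} holds with $k=0$.
\end{remark}

For $l=1$ we have $f=1$, which gives \cite[Corollary 4.8]{FHKVT}.

\begin{corollary}\label{cor:edge}
For a splitting of $G$ along an edge into a bipartite graph $G_1$ and a
graph $G_2$, we have $I_G=I_{G_1}+I_{G_2}$.
\end{corollary}

Because the exponent $k$ in \eqref{eq:key} is explicit, it is easy to
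bound. The resulting refinement is announced in \cite[Remark 4.6]{FHKVT},
where its proof is omitted as more technical and is said to use the
classification of primitive walks. It is established in Keiper's thesis
\cite{K}, which we cite from its abstract without having examined the
proof. Our derivation uses one standard fact, and this is the only place
where walks enter.

\begin{theorem}[{\cite[Proposition 10.1.5]{V}}]\label{thm:walks}
The ideal $I_G$ is generated by the binomials
$e_1e_3\cdots e_{2r-1}-e_2e_4\cdots e_{2r}$ of the closed even walks
$(v_0,v_1,\ldots,v_{2r}=v_0)$ in $G$, where $e_i=\{v_{i-1},v_i\}$.
\end{theorem}

\begin{corollary}\label{cor:square}
Under the hypotheses of Theorem \ref{thm:main},
$I_G=(I_{G_1}+I_{G_2}):f^2$.
\end{corollary}

\begin{proof}
Suppose that a vertex occurs at least three times among the vertices
$v_1,\ldots,v_{2r}$ of a closed even walk. Then $v_i=v_j$ for some
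$1\leq i<j\leq 2r$ of equal parity. The steps $i+1,\ldots,j$ form a
shorter closed even walk, and so do the remaining steps. With suitable
signs, their binomials are $m-m'$ and $n-n'$, and the binomial of the
whole walk is $mn-m'n'=n(m-m')+m'(n-n')$. By induction on the length, the
walks in which no vertex occurs more than twice among $v_1,\ldots,v_{2r}$
suffice in Theorem \ref{thm:walks}.

Apply the proof of Theorem \ref{thm:main} to the binomial $ab-a'b'$ of such
a walk. There $x_0^k$ divides $\varphi(a)$, which divides
$\varphi(ab)=v_1\cdots v_{2r}$. So $k\leq2$, and \eqref{eq:key} gives
$f^2I_G\subseteq I_{G_1}+I_{G_2}$. The inclusion
$(I_{G_1}+I_{G_2}):f^2\subseteq I_G$ follows from Theorem \ref{thm:main}.
\end{proof}

The exponent two cannot be lowered.

\begin{example}\label{ex:sharp}
Take $l=2$, so that $f=h_2$. Let $G_1$ be the four-cycle formed by $H$ and
the edges $e_1=\{x_0,y\}$ and $e_2=\{y,x_2\}$. Obtain $G_2$ from $H$ by
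attaching a triangle with edges $p_1,p_2,p_3$ at $x_0$ and a disjoint
triangle with edges $q_1,q_2,q_3$ at $x_2$, where $p_3$ is opposite $x_0$
and $q_3$ is opposite $x_2$. Put $b=p_3q_1q_2$ and $b'=p_1p_2q_3$. The
incidence matrices of $G_1$ and $G_2$ both have kernels of rank one, and
\[
  I_{G_1}=\langle h_2e_1-h_1e_2\rangle,\qquad
  I_{G_2}=\langle h_1^2b-h_2^2b'\rangle .
\]
Since $\varphi(b')/\varphi(b)=x_0^2/x_2^2$, the binomial
$F=e_1^2b-e_2^2b'$ lies in $I_G$. The monomial $h_2e_2^2b'$ occurs in
$h_2F$, but it is divisible by none of the four monomials in the two
generators above. Hence $fF\notin I_{G_1}+I_{G_2}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Future directions}\label{sec:future}

By Corollary \ref{cor:square}, the least $c$ for which
$I_G=(I_{G_1}+I_{G_2}):f^c$ is at most two. It is zero in Corollary
\ref{cor:edge} and two in Example \ref{ex:sharp}.

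\begin{question}
Can $c$ be described in terms of the graphs $G_1$, $G_2$, and $H$?
\end{question}

In Theorem \ref{thm:main}, the hypotheses serve to make every $\mu$ a
power of one Laurent monomial $\nu$. When the two graphs interact through
more than two vertices, several such monomials may be needed.

\begin{question}
Suppose that $G_1$ is bipartite and that $H$ is an arbitrary connected
graph. Which monomials $f$ in the edges of $H$ satisfy
$I_G=(I_{G_1}+I_{G_2}):f$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM}
H.~de Alba Casillas and M.~Morales.
\newblock Sums of toric ideals.
\newblock arXiv:1211.5386, 2012.

\bibitem{D}
C.~Delorme.
\newblock Sous-mono\"{\i}des d'intersection compl\`ete de $\mathbb{N}$.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 9:145--154, 1976.

\bibitem{EKS}
A.~Engstr\"om, T.~Kahle, and S.~Sullivant.
\newblock Multigraded commutative algebra of graph decompositions.
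\newblock {\em J. Algebraic Combin.}, 39:335--372, 2014.

\bibitem{FHKVT}
G.~Favacchio, J.~Hofscheier, G.~Keiper, and A.~Van~Tuyl.
\newblock Splittings of toric ideals.
\newblock {\em J. Algebra}, 574:409--433, 2021. arXiv:1909.12820.

\bibitem{GS}
P.~Gimenez and H.~Srinivasan.
\newblock Gluing and splitting of homogeneous toric ideals.
\newblock arXiv:2402.17112, 2024.

\bibitem{KT1}
A.~Katsabekis and A.~Thoma.
\newblock Splittings of toric ideals of graphs.
\newblock arXiv:2405.09836, 2024.

\bibitem{KT2}
A.~Katsabekis and A.~Thoma.
\newblock Toric splittings.
\newblock arXiv:2410.18467, 2024.

\bibitem{K}
G.~Keiper.
\newblock {\em Toric ideals of finite simple graphs}.
\newblock PhD thesis, McMaster University, 2022.
\newblock \url{http://hdl.handle.net/11375/27878}.

\bibitem{R}
J.~C. Rosales.
\newblock On presentations of subsemigroups of $\mathbb{N}^n$.
\newblock {\em Semigroup Forum}, 55:152--159, 1997.

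\bibitem{St}
B.~Sturmfels.
\newblock {\em Gr\"obner bases and convex polytopes}.
\newblock University Lecture Series 8. American Mathematical Society, 1996.

\bibitem{Su}
S.~Sullivant.
\newblock Toric fiber products.
\newblock {\em J. Algebra}, 316:560--577, 2007.

\bibitem{V}
R.~H. Villarreal.
\newblock {\em Monomial algebras}.
\newblock Second edition. CRC Press, 2015.

\end{thebibliography}

\end{document}
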